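# Rhombic tilings of the whole plane from train tracks: optimal growth and optimal angles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kenyon and Schlenker proved that a planar quad-graph has a rhombic embedding if and only if its train tracks are simple, are not closed, and pairwise cross at most once. For an infinite graph, their embedding need not cover the plane, and its angles are not controlled. We show that the same conditions give a rhombic tiling of the whole plane. The tiling can be chosen to escape to infinity at any monotone rate $f$ with $\sum f(n)/n^2<\infty$, and this condition is sharp. We also show that the largest possible minimum angle is exactly $2\pi/w$, where $w$ is the largest number of pairwise non-nested half-planes bounded by tracks. The least possible number of edge directions is $\lceil w/2\rceil$, and it equals the lattice dimension of the graph.

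## 1. Introduction

A **quad-graph** $G$ is a locally finite cell decomposition of an oriented topological plane $X$ in which every face has degree 4. In particular, $G$ is infinite. We parametrize each face by a unit square and write $d$ for the graph distance.

A **track** is a maximal curve made of midlines of faces, going straight through each face. We call $G$ **admissible** if no track is closed or crosses itself, and two distinct tracks cross at most once.

A **rhombic embedding** is an orientation-preserving continuous injection $\varphi:X\to\mathbb C$ that is affine on faces and maps edges to unit segments. It is a **tiling** if it is onto. In that case it is a homeomorphism, and the rhombi form a locally finite edge-to-edge tiling of the whole plane.

### Previous results

Kenyon and Schlenker [KS, Theorem 3.1] proved that $G$ has a rhombic embedding if and only if it is admissible. Their theorem also covers finite graphs. It is often quoted with the word "tiling", but it does not assert that the rhombi cover the plane. The image of a rhombic embedding can be a half-plane or a strip [KS, Section 4.1].

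The theorem also says nothing about two hypotheses that are standard in applications: angles bounded away from zero [CS, GM], and finitely many edge directions, the "quasicrystallic" case [BMS, Bu].

The closest later results are these.

- Boutillier, Cimasoni and de Tilière [BCT] proved analogues for immersions in which rhombi may be folded. They weaken both the hypothesis and the conclusion.
- Eppstein [E1] characterized the finite graphs that can be drawn with centrally symmetric convex faces.
- Eppstein and Wortman [EW] gave a parametric shortest-path algorithm that maximizes the smallest angle in such a finite drawing, subject to constraints on the outer face.
- An embedding with $D$ edge directions lifts to $\mathbb Z^D$; see [BMS, Bu]. Eppstein [E2] computed the least dimension of an isometric lattice embedding of a finite graph by a matching formula.

To our knowledge, it was not known whether every admissible quad-graph tiles the plane, and no closed formula was known for the best angle or the least number of directions.

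### New results

Fix a vertex $o$. For a rhombic embedding $\varphi$, put
$$\rho_\varphi(n)=\inf\{|\varphi(v)-\varphi(o)|:\ v\text{ a vertex},\ d(o,v)\ge n\}.$$
Trivially $\rho_\varphi(n)\le n$.

**Theorem A.**

1. *Every admissible quad-graph has a rhombic tiling of the whole plane. Moreover, if $f:\mathbb N\to[0,\infty)$ is nondecreasing and $\sum f(n)/n^2<\infty$, the tiling can be chosen with $\rho_\varphi(n)\ge f(n)$ for all large $n$.*
2. *There is an admissible quad-graph of bounded degree all of whose rhombic embeddings satisfy $\sum\rho_\varphi(n)/n^2<\infty$.*

For example, the rate $n/(\log n)^{1+\varepsilon}$ can always be achieved, while $n/\log n$ cannot.

Each track of an admissible quad-graph cuts $X$ into two open **half-planes**. Two half-planes are **nested** if one contains the other. The **width** $w(G)\in\{4,5,\dots,\infty\}$ is the supremum of the sizes of families of pairwise non-nested half-planes. Let $a(\varphi)$ be the infimum of the rhombus angles of $\varphi$.

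**Theorem B.** *For every admissible quad-graph,*
$$\max_\varphi a(\varphi)=\frac{2\pi}{w(G)},$$
*where $\varphi$ ranges over all rhombic embeddings. The maximum is attained by a tiling.*

So an embedding with angles bounded away from zero exists exactly when the width is finite. The optimal angle is also quantized: for an integer $k\ge4$, if some embedding has $a(\varphi)>2\pi/(k+1)$, then some tiling has all angles at least $2\pi/k$.

**Theorem C.** *For an admissible quad-graph $G$ and an integer $D\ge2$, the following are equivalent.*

1. *$G$ has a rhombic embedding with all angles at least $\pi/D$.*
2. *$w(G)\le 2D$.*
3. *$G$ has a tiling whose edge vectors are $2D$-th roots of unity.*
4. *$G$ has a rhombic embedding whose edges are parallel to at most $D$ lines.*
5. *The vertex set of $G$ embeds isometrically in $(\mathbb Z^D,\ell^1)$.*

The implication $4\Rightarrow5$ is essentially the known lifting. The theorem gives its converse with no loss in $D$.

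**Corollary D.** *Let $G$ be admissible.*

1. *Every rhombic embedding of $G$ is a locally uniform limit of tilings.*
2. *If $w(G)<\infty$, the maximum in Theorem B is attained by a tiling in which every combinatorial automorphism of the cell decomposition is realized by a Euclidean isometry.*

### Methods and credit

The proofs do not use the theorem of [KS]. Ordering the ends of tracks on a circle, and assigning directions monotonically, comes from [KS]; see also [E1, BCT]. Height functions like the one in Section 3 appear in [KS] as extreme points of the space of embeddings. Lemma 6 is a form of the strong separation property of Leclerc and Zelevinsky [LZ]. Dilworth's theorem has been applied to the cuts of a graph before, for instance in [E3].

We use the Jordan–Schoenflies theorem and elementary covering space theory freely.

## 2. Preliminaries

Throughout, $G$ is admissible.

### 2.1. Angle systems

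An **angle system** $\alpha$ assigns a number in $(0,\pi)$ to every corner of every face, so that adjacent corners of a face sum to $\pi$ and the corners at each vertex sum to $2\pi$.

Gluing unit rhombi with these angles gives a flat metric on $X$. Since $X$ is simply connected, there is an orientation-preserving local isometry $\varphi_\alpha:X\to\mathbb C$, unique up to a rigid motion. Every rhombic embedding arises in this way.

If the metric is complete, or if $\varphi_\alpha$ is proper, then $\varphi_\alpha$ is a covering of $\mathbb C$, hence a tiling. Conversely, the metric of a tiling is complete.

**Lemma 1.** *Let $\beta$ be either the angle system of a tiling or the constant function $\pi/2$. If an angle system $\alpha$ satisfies $\alpha\ge\varepsilon\beta$ for some $0<\varepsilon\le1$, then $\varphi_\alpha$ is a tiling.*

*Proof.* The length metric obtained by gluing unit rhombi with angles $\beta$ is complete. For $\beta=\pi/2$ this follows from local finiteness.

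The diagonals of a unit rhombus are perpendicular. Their lengths are $2\sin(\gamma/2)$, where $\gamma$ runs over two adjacent angles. By concavity, $\sin(\alpha/2)\ge\varepsilon\sin(\beta/2)$ at every corner. Hence $\alpha$-lengths of curves are at least $\varepsilon$ times their $\beta$-lengths. Both metrics induce the topology of $X$, so the $\alpha$-metric is complete. ∎

### 2.2. Ends of tracks

Each track is a properly embedded line. For a half-plane $H$, write $\partial H$ for its track and $H^*$ for the opposite half-plane. For vertices $v,v'$, let
$$S(v,v')=\{H:\ v\notin H,\ v'\in H\}.$$
Each edge crosses exactly one track, so $|S(v,v')|\le d(v,v')$.

Finitely many ends of tracks are represented by pairwise disjoint proper rays, so they have a counterclockwise cyclic order. These orders are compatible, and there are countably many ends. We can therefore identify the ends with distinct nonzero points of $\mathbb R/\mathbb Z$, preserving the cyclic order.

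Orient $\partial H$ so that $H$ is on its right. Let $A(H)$ be the open counterclockwise arc from its backward end to its forward end. An end of another track belongs to $A(H)$ exactly when the corresponding tail lies in $H$.

**Lemma 2.** *Two distinct tracks cross if and only if their ends alternate. Also, $H\subset K$ if and only if $A(H)\subset A(K)$, and $H\cap K=\emptyset$ if and only if $A(H)\cap A(K)=\emptyset$.*

*Proof.* Tracks cross at most once, so $t$ crosses $s$ exactly when the two tails of $t$ lie on different sides of $s$.

The statement about inclusion is clear if $\partial H=\partial K$. If the two tracks cross, neither inclusion holds. If they are disjoint, both inclusions are equivalent to "$\partial H\subset K$ and $\partial K\subset H^*$". The last statement follows by replacing $K$ with $K^*$. ∎

Let $\mathcal I$ be the set of all lifts to $\mathbb R$ of the arcs $A(H)$. Its elements are intervals $(a,b)$ with $a<b<a+1$. We call a lift of $A(H)$ simply a lift of $H$. Define
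$$\sigma(a,b)=(b,a+1),\qquad (a,b)\prec(a',b')\iff a<a'\text{ and }b<b'.$$
The map $\sigma$ is an automorphism of the strict partial order $\prec$. It sends lifts of $H$ to lifts of $H^*$, and $\sigma^2I=I+1$. Nested intervals are never $\prec$-comparable.

**Lemma 3.** *Let $e_1,\dots,e_m$ be the edges at a vertex $v$, in counterclockwise order. Let $H_i$ be the half-plane that is bounded by the track through $e_i$ and does not contain $v$. Indices of edges and half-planes are taken modulo $m$.*

1. *There are lifts $I_i$ of $H_i$, for $1\le i\le m+1$, such that $I_{m+1}=I_1+1$ and $I_i\prec I_{i+1}\prec\sigma I_i$.*
2. *Every vertex other than $v$ lies in some $H_i$.*

*Consequently, $d(v,v')=|S(v,v')|$ for all vertices $v,v'$.*

*Proof.* The four corners of a face lie in different quadrants of the two tracks through it, so they are distinct vertices. Hence the quarter-faces at $v$ form a closed disc $\Pi$. Its interior meets no track, so $\Pi$ is disjoint from every $H_i$.

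Orient $t_i=\partial H_i$ with $H_i$ on its right. The counterclockwise boundary of $\Pi$ consists of segments of $t_1,\dots,t_m$. The $i$-th segment ends at the centre $z_i$ of the face between $e_i$ and $e_{i+1}$. At $z_i$, the track $t_i$ enters $H_{i+1}$ and the track $t_{i+1}$ leaves $H_i$. This is their only crossing.

Let $r_i$ be the forward ray of $t_i$ from $z_i$. After $z_i$ it stays in $H_{i+1}$, so it meets $\Pi$ only at $z_i$. In particular, the tracks $t_i$ are distinct.

Suppose that $r_i$ and $r_j$ meet, with $i\ne j$. The midpoint of $e_i$ lies in $H_j^*$ and precedes $r_i$ on $t_i$. So at the meeting point $t_i$ crosses $t_j$ from left to right. By symmetry, $t_j$ crosses $t_i$ from left to right there, which is impossible. Thus the rays $r_i$ are disjoint, and their ends are in counterclockwise order.

Lift these ends to $b_1<\dots<b_m<b_{m+1}=b_1+1$, and let $I_i=(a_i,b_i)$ be the corresponding lift of $H_i$. We read off three inequalities.

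- The forward end of $t_i$ is in $A(H_{i+1})$, so $a_{i+1}<b_i$.
- The backward end of $t_i$ is not in $A(H_{i+1})$, so $a_i<a_{i+1}$.
- The forward end of $t_{i+1}$ is not in $A(H_i)$, so $b_{i+1}<a_i+1$.

This proves part 1.

The rays $r_i$ cut $X\setminus\Pi$ into $m$ sectors. The $i$-th sector is bounded by $r_{i-1}$, the $i$-th side of $\Pi$, and $r_i$. The same proper line bounds the quadrant $H_i\cap H_{i-1}^*$. Neither region contains $v$, so they coincide. This proves part 2.

By part 2, if $v\ne v'$ then some neighbour $x$ of $v$ satisfies $|S(x,v')|=|S(v,v')|-1$. Induction gives $d(v,v')\le|S(v,v')|$. ∎

### 2.3. Angle functions

An **angle function** is a map $\theta:\mathcal I\to\mathbb R$ such that
$$\theta(\sigma I)=\theta(I)+\pi,\qquad I\prec J\ \Rightarrow\ \theta(I)<\theta(J).$$
Put $u_H=e^{i\theta(I)}$ for any lift $I$ of $H$, so that $u_{H^*}=-u_H$. Define
$$\varphi^\theta(v)=\sum_{H\in S(o,v)}u_H .$$
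An oriented edge entering $H$ is sent to the vector $u_H$. Opposite edges of a face are therefore sent to equal vectors, and $\varphi^\theta$ extends affinely over the faces.

**Lemma 4.** *We have $\varphi^\theta=\varphi_\alpha$ for an angle system $\alpha$, each of whose values has the form $\theta(J)-\theta(I)$ with $I\prec J$.*

*Proof.* In the notation of Lemma 3, the numbers $\theta(I_{i+1})-\theta(I_i)$ lie in $(0,\pi)$ and sum to $2\pi$. They are the oriented angles between the images of consecutive edges at $v$. So every face maps to a positively oriented unit rhombus, and the angles at each vertex sum to $2\pi$. ∎

## 3. Tiling the whole plane

We first arrange the vertices into bi-infinite rows, one at each integer height. We then stretch a single row at all scales.

### 3.1. Heights and rows

Represent the ends of a track $t$ by numbers $0<a_t<b_t<1$. Let $B_t=(a_t,b_t)$, and let $t^+$ be the half-plane of which $B_t$ is a lift. Write $s\prec t$ if $B_s\prec B_t$. By Lemma 2, crossing tracks are comparable.

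Every $I=(a,b)\in\mathcal I$ is uniquely of the form $\sigma^{\mu(I)}B_t$, where $\mu(I)=\lfloor a\rfloor+\lfloor b\rfloor$. If $I\prec J$, then $\mu(I)\le\mu(J)$.

For a function $g$ on tracks, define the finite sum
$$\Delta_g(v)=\sum_t g(t)\big(\mathbf 1[v\in t^+]-\mathbf 1[o\in t^+]\big).$$
The **height** is $h=\Delta_1$. It changes by $\pm1$ along each edge. Call a real function $g$ **monotone** if $s\prec t$ implies $g(s)\le g(t)$.

**Lemma 5.** *Every vertex has a higher neighbour and a lower neighbour. The vertices of height $0$ can be listed without repetition as $(v_j)_{j\in\mathbb Z}$, with $v_0=o$, so that for each $j$ there are tracks $s_j\prec t_j$ with*
$$\Delta_g(v_{j+1})-\Delta_g(v_j)=g(t_j)-g(s_j)\quad\text{for every }g. \tag{1}$$

*Proof.* Consider the face where two tracks $s\prec t$ cross. It has a bottom corner, lying in neither $s^+$ nor $t^+$, a top corner, lying in both, and two side corners. Draw an arrow from the side corner in $s^+$ to the side corner in $t^+$. Along this arrow, $\Delta_g$ changes by $g(t)-g(s)$.

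Fix a vertex $v$ and use the notation of Lemma 3. The edge $e_i$ goes up from $v$ exactly when $\mu(I_i)$ is even. The increments $\mu(I_{i+1})-\mu(I_i)$ belong to $\{0,1\}$ and sum to $2$. Hence the upward edges form one nonempty block of consecutive edges, and the downward edges form another. So $v$ is a side corner of exactly two faces, namely those where the increment is $1$.

At such a face, write $I_i=\sigma^kB_t$ and $I_{i+1}=\sigma^{k+1}B_s$. The relation $I_{i+1}\prec\sigma I_i$ gives $s\prec t$. If $k$ is even, then $v\in s^+\setminus t^+$ and the arrow leaves $v$. If $k$ is odd, the arrow enters $v$. Each parity occurs once. The arrows therefore define a height-preserving permutation $\tau$ of the vertices. Call its orbits **rows**.

Consecutive upper neighbours of $v$ are joined by an arrow, so all upper neighbours of $v$ lie in one row. Also, $v$ and $\tau v$ have a common upper neighbour. Hence the upper neighbours of all vertices of a row $R$ lie in a single row $R^+$. In the same way the lower neighbours lie in a single row $R^-$, and $(R^+)^-=R=(R^-)^+$.

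Start from the row of $o$ and iterate these two operations. This gives exactly one row at each height. The union of these rows is closed under adjacency, so it contains every vertex. Thus the vertices of height $0$ are the $v_j=\tau^jo$, and (1) holds. They are distinct, because for $g(t)=a_t$ the right side of (1) is positive. ∎

**Lemma 6.** *For a vertex $v$, let*
$$U=\{t:\ v\in t^+,\ o\notin t^+\},\qquad L=\{t:\ o\in t^+,\ v\notin t^+\}.$$
*Either every element of $L$ precedes every element of $U$ in the order $\prec$, or every element of $U$ precedes every element of $L$.*

*Proof.* If $s\in U$ and $t\in L$, then $s^+$ and $t^+$ are not nested. By Lemma 2, neither are $B_s$ and $B_t$. So $s$ and $t$ are $\prec$-comparable.

Suppose $s\prec t\prec s'$, with $s,s'$ in one of the two sets and $t$ in the other. The half-planes $s^+$ and $s'^+$ share a vertex, so $B_s$ meets $B_{s'}$. Hence
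$$a_s<a_t<a_{s'}<b_s<b_t<b_{s'}.$$
Record membership in $(s^+,t^+,s'^+)$ by a binary word. Points near the six tails realize the words
$$000,\quad 100,\quad 110,\quad 111,\quad 011,\quad 001 .$$
The vertices $o$ and $v$ realize $101$ and $010$, in some order. But $s'$ meets at most three of the four quadrants cut out by $s$ and $t$, so at most seven words can occur. This is a contradiction.

Thus each element of either set lies below the whole other set or above it. If one element of $U$ lies below $L$, then every element of $L$ lies above $U$. Otherwise $U$ lies above $L$. ∎

### 3.2. Stretching

**Lemma 7.** *For each $r>0$ there is a monotone $g$ with values in $[0,1]$ such that $|\Delta_g(v_j)|\ge r/4$ whenever $d(o,v_j)\ge r$.*

*Proof.* For any monotone $g$, equation (1) shows that $j\mapsto\Delta_g(v_j)$ is nondecreasing. It vanishes at $j=0$.

Let $p$ be the least positive index with $d(o,v_p)\ge r$. It exists because balls in $G$ are finite. Apply Lemma 6 to $v_p$. Since $h(v_p)=0$, Lemma 3 gives $|U|=|L|=d(o,v_p)/2$.

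Let $g^+$ be the indicator of the upward closure of whichever of $U,L$ lies above the other. It is monotone, equals $1$ on one of these sets, and equals $0$ on the other. So $|\Delta_{g^+}(v_p)|\ge r/2$, and therefore $\Delta_{g^+}(v_j)\ge r/2$ for all $j\ge p$.

Construct $g^-$ in the same way for negative indices. Then $g=(g^++g^-)/2$ works, because its two terms never make contributions of opposite sign at any $v_j$. ∎

**Proposition 8.** *Let $c_k\ge0$, for $k\ge0$, satisfy $\sum c_k\le1$. There is an angle function $\theta$ such that, for every $k$,*
$$|\varphi^\theta(v)|\ge c_k2^k/32\quad\text{whenever } d(o,v)\ge2^k .$$

*Proof.* Let $g_k$ be given by Lemma 7 with $r=2^{k-1}$. Put
$$y(t)=\tfrac12\Big(a_t-1+\sum_kc_kg_k(t)\Big),\qquad \vartheta(t)=\arcsin y(t).$$
Then $|y|<1/2$, so $|\vartheta|<\pi/6$. Also, $s\prec t$ implies $\vartheta(s)<\vartheta(t)$. Define
$$\theta(\sigma^nB_t)=\vartheta(t)+n\pi .$$

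This is an angle function. Indeed, suppose $\sigma^nB_s\prec\sigma^{n'}B_t$, so that $n\le n'$. If $n=n'$, then $s\prec t$. If $n<n'$, the difference of the $\theta$-values is at least $2\pi/3$.

Write $\varphi=\varphi^\theta$. On vertices, $\varphi=\Delta_{e^{i\vartheta}}$ and $\operatorname{Im}\varphi=\Delta_y$. At height $0$, the constant term of $y$ contributes nothing to $\Delta_y$. The other terms are monotone, so their contributions have the same sign. Thus
$$|\varphi(v_j)|\ge c_k2^k/16\quad\text{whenever } d(o,v_j)\ge2^{k-1}. \tag{2}$$

Now let $v$ be any vertex. By Lemma 5, it is joined to some $v_j$ by a path of length $|h(v)|$ along which the height is monotone. Write
$$\varphi(v)=P+Q,\qquad P=\varphi(v_j).$$

By (1), either $P$ or $-P$ is a sum of vectors
$$e^{i\vartheta(t)}-e^{i\vartheta(s)}=2\sin\frac{\vartheta(t)-\vartheta(s)}2\cdot i\,e^{i(\vartheta(s)+\vartheta(t))/2},\qquad s\prec t.$$
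So $P$ lies on a line within angle $\pi/6$ of the imaginary axis.

Either $Q$ or $-Q$ is a sum of $|h(v)|$ vectors $e^{i\vartheta(t)}$. So $Q$ lies on a line within angle $\pi/6$ of the real axis, and $|Q|\ge\frac{\sqrt3}2|h(v)|$.

The two lines make an angle of at least $\pi/6$. Hence
$$|\varphi(v)|\ge\tfrac12\max(|P|,|Q|).$$
If $d(o,v)\ge2^k$, then either $|h(v)|\ge2^{k-1}$ or $d(o,v_j)\ge2^{k-1}$. The bound on $|Q|$ settles the first case, and (2) settles the second. ∎

**Proof of Theorem A(1).** Replacing $f(n)$ by $\max(f(n),\sqrt n)$, we may assume $f\to\infty$. By Cauchy condensation, $\sum_kf(2^{k+1})/2^k<\infty$. Put $c_k=32f(2^{k+1})/2^k$ for $k\ge k_0$ and $c_k=0$ otherwise, with $k_0$ so large that $\sum c_k\le1$.

Take $\varphi=\varphi^\theta$ from Proposition 8. If $2^k\le d(o,v)<2^{k+1}$ with $k\ge k_0$, then
$$|\varphi(v)|\ge f(2^{k+1})\ge f(d(o,v)).$$
Balls in $G$ are finite and each rhombus has diameter at most $2$, so $\varphi$ is proper. By Lemma 4 and Section 2.1, it is a tiling. Finally, $\rho_\varphi(n)\ge f(n)$ for $n\ge2^{k_0}$. ∎

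## 4. Sharpness of the growth condition

**The graph.** Choose $0<\beta_1<\beta_2<\dots<\pi$ and put $\xi_j=e^{i\beta_j}$. For $n\ge2$, consider the Minkowski sum of segments
$$Z_n=\sum_{j=1}^n\,[0,(-1)^j\xi_j].$$
This is a convex $2n$-gon. Its boundary consists of two paths starting at
$$p_n=-\sum_{j\le n,\ j\text{ odd}}\xi_j,$$
one with steps $\xi_1,\dots,\xi_n$ and the other with steps $\xi_n,\dots,\xi_1$.

The polygon $Z_2$ is a rhombus. We obtain $Z_{n+1}$ from $Z_n$ by sweeping one of the two paths along $(-1)^{n+1}\xi_{n+1}$, which adds a strip of $n$ rhombi. The first path is swept when $n+1$ is odd, and the second when $n+1$ is even.

A point in the relative interior of either path becomes an interior point of the polygon within two steps. A common endpoint of the paths does so within three steps. Thus $Z_n\subset\operatorname{int}Z_{n+3}$.

The rhombi therefore form a quad-graph $G_0$ on the open convex set $X=\bigcup Z_n$. A vertex is created with degree at most $3$, and gains at most one edge in each of the next three steps. So the degrees are bounded.

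By induction, the edges parallel to $\xi_j$ are exactly those crossed by one track $t_j$. Any two tracks cross exactly once, and $G_0$ is admissible. Take $o=0$.

**Proof of Theorem A(2).** Let $\varphi$ be any rhombic embedding of $G_0$, with $\varphi(o)=0$. It sends all edge vectors $\xi_j$ to one unit vector $e^{i\theta_j}$. Every two tracks cross and $\varphi$ preserves orientation, so we can choose
$$\theta_1<\theta_2<\dots<\theta_1+\pi .$$
Hence $\varphi(\partial Z_n)$ is the boundary of the convex polygon $\sum_{j\le n}[0,(-1)^je^{i\theta_j}]$, which contains $0$. The extent of this polygon in the direction perpendicular to $e^{i\theta_n}$ is
$$\sum_{j\le n}\sin(\theta_n-\theta_j)\le W_n:=\sum_{j\le n}(\theta_n-\theta_j)=\sum_{j<n}j(\theta_{j+1}-\theta_j).$$
So some vertex $x_n\in\partial Z_n$ satisfies $|\varphi(x_n)|\le W_n+1$. Moreover,
$$\sum_{n\ge2}\frac{W_n}{n^2}=\sum_j j(\theta_{j+1}-\theta_j)\sum_{n>j}\frac1{n^2}\le\sum_j(\theta_{j+1}-\theta_j)\le\pi. \tag{3}$$

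The tracks separating $o$ from $p_n$ are the $t_j$ with $j\le n$ odd. The indices of the tracks separating $p_n$ from $x_n$ form an initial or final segment $J$ of $\{1,\dots,n\}$.

Take $n=2m+2$. The set $J$ splits at most one of the $m+1$ pairs $\{2i-1,2i\}$. Each unsplit pair contributes one track separating $o$ from $x_n$. Thus $d(o,x_{2m+2})\ge m$, and
$$\rho_\varphi(m)\le W_{2m+2}+1 .$$
By (3), $\sum\rho_\varphi(m)/m^2<\infty$. ∎

**Remark.** If $\sum\sin\beta_j<\infty$, the set $X$ above lies in a strip. This embedding is the one produced by the chord construction of [KS] when the chords are the diameters perpendicular to the $\xi_j$. So that construction can indeed fail to give a tiling.

## 5. The optimal angle

### 5.1. The upper bound

In any rhombic embedding, all oriented edges entering a half-plane $H$ have the same image vector. We again denote it by $u_H$.

**Lemma 9.** *Let $\varphi$ be a rhombic embedding with $a=a(\varphi)>0$. If the angle between $u_H$ and $u_K$ is less than $a$, then $H$ and $K$ are nested.*

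*Proof.* By Lemma 1, $\varphi$ is a tiling. Rotate so that $u_H$ points vertically up. The curve $\varphi(\partial H)$ consists of unit segments, each making an angle in $[a,\pi-a]$ with the vertical. Successive rhombi of the track lie on opposite sides of their common vertical edge. So the horizontal coordinate is strictly monotone along the curve, and changes by at least $\sin a$ on each segment.

The curve is therefore the graph of a $(\cot a)$-Lipschitz function on $\mathbb R$, and $\varphi(H)$ is the region above it. Consequently, if a unit vector $z$ makes an angle less than $a$ with $u_H$, then
$$\lambda z\in\varphi(H)\quad\text{and}\quad-\lambda z\in\varphi(H^*)\qquad\text{for all large }\lambda .$$
The same statement holds for $K$. Taking $z=u_H$, we find that $H\cap K$ and $H^*\cap K^*$ are both nonempty.

The tracks $\partial H$ and $\partial K$ do not cross, since their common rhombus would have an angle less than $a$. So one of the four intersections of $H,H^*$ with $K,K^*$ is empty. It must be $H\cap K^*$ or $H^*\cap K$. ∎

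By Lemma 9, the vectors of $k$ pairwise non-nested half-planes are at pairwise angular distance at least $a$. Hence $ka\le2\pi$, and
$$a(\varphi)\le 2\pi/w(G). \tag{4}$$

### 5.2. The construction

We use Dilworth's theorem [Di]: a partially ordered set, finite or infinite, whose largest antichain has $w<\infty$ elements can be partitioned into $w$ chains.

**Proposition 10.** *If $w=w(G)<\infty$, there is an angle function such that $\theta(J)-\theta(I)\ge2\pi/w$ whenever $I\prec J$.*

*Proof.* Partition the half-planes into $w$ nonempty chains under inclusion.

*Lifting the chains.* Let $C$ be one of the chains. Choose $H_0\in C$ and a lift $I_0$ of $H_0$. By Lemma 2, each $H\in C$ has a unique lift $I_H$ nested with $I_0$.

These lifts are pairwise nested. Indeed, let $H\subset K$ be in $C$. If $I_H$ and $I_K$ both lie in $I_0$, then $I_H\subset I_K$, because the projection to $\mathbb R/\mathbb Z$ is injective on $I_0$. Otherwise one of them contains $I_0$, so they meet. Then again $I_H\subset I_K$, because $I_K$ is a component of the preimage of $A(K)$.

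We obtain families $\widetilde C_1,\dots,\widetilde C_w$ of pairwise nested intervals, each family lying in a bounded part of $\mathbb R$. Their integer translates $\widetilde C_j+n$ partition $\mathcal I$.

*Counting the chains to the left of an interval.* For $I\in\mathcal I$, define
$$n_j(I)=\max\{n\in\mathbb Z:\ \text{some }I'\in\widetilde C_j+n\text{ satisfies }I'\prec I\}.$$
This is a well-defined integer, by boundedness. Clearly $n_j(I+1)=n_j(I)+1$. By transitivity, $I\prec J$ implies $n_j(I)\le n_j(J)$.

Suppose $I\prec J$, and let $j,n$ be such that $I\in\widetilde C_j+n$. Then $n_j(J)\ge n$. We claim that $n_j(I)<n$. Otherwise some $I'\in\widetilde C_j+n'$ with $n'\ge n$ satisfies $I'\prec I$. Then also $I'-(n'-n)\prec I$. But these last two intervals both belong to $\widetilde C_j+n$, so they are nested, a contradiction.

Therefore $N=n_1+\dots+n_w$ satisfies
$$N(I+1)=N(I)+w,\qquad I\prec J\ \Rightarrow\ N(J)\ge N(I)+1 .$$

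*Symmetrizing.* Put
$$\theta(I)=\frac\pi w\big(N(I)+N(\sigma I)\big).$$
Since $\sigma^2I=I+1$, we have $\theta(\sigma I)=\theta(I)+\pi$. If $I\prec J$, then also $\sigma I\prec\sigma J$, so $\theta(J)-\theta(I)\ge2\pi/w$. ∎

**Proof of Theorem B.** The upper bound is (4). If $w(G)=\infty$, any tiling from Theorem A attains it. If $w(G)<\infty$, take $\theta$ from Proposition 10. By Lemma 4, all angles of $\varphi^\theta$ are at least $2\pi/w(G)$. By Lemma 1, $\varphi^\theta$ is a tiling. ∎

Every finite width $k\ge4$ occurs. Glue $k$ quadrants of the square grid cyclically around one vertex. This graph has a tiling with minimum angle $2\pi/k$, and the vertex of degree $k$ rules out anything better.

## 6. Directions, density and symmetry

**Proof of Theorem C.** The equivalence of 1 and 2 is Theorem B, and $3\Rightarrow4$ is trivial.

$2\Rightarrow3$. Take $\theta$ from Proposition 10, so that $\theta(J)-\theta(I)\ge\pi/D$ whenever $I\prec J$. Put
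$$\theta'=\frac\pi D\Big\lfloor\frac{D\theta}\pi\Big\rfloor .$$
Then $\theta'(\sigma I)=\theta'(I)+\pi$, and $\theta'(J)-\theta'(I)\ge\pi/D$ whenever $I\prec J$. By Lemmas 4 and 1, $\varphi^{\theta'}$ is a tiling. Its edge vectors are $2D$-th roots of unity.

$4\Rightarrow5$. Let the edge vectors of $\varphi$ lie among $\pm\zeta_1,\dots,\pm\zeta_D$, where the $\zeta_j$ are pairwise non-parallel. Only finitely many angles occur, so $a(\varphi)>0$.

Let $\mathbf e_1,\dots,\mathbf e_D$ be the standard basis of $\mathbb Z^D$. Put $\epsilon_H=\pm\mathbf e_j$ when $u_H=\pm\zeta_j$, and define $\Phi(v)=\sum_{H\in S(o,v)}\epsilon_H$. Then
$$\Phi(v')-\Phi(v)=\sum_{H\in S(v,v')}\epsilon_H .$$
No two terms cancel. Indeed, if $H,K\in S(v,v')$ and $u_K=-u_H$, then $H$ and $K^*$ are nested by Lemma 9. This is impossible, since $v'\in H\setminus K^*$ and $v\in K^*\setminus H$. By Lemma 3,
$$\|\Phi(v')-\Phi(v)\|_1=|S(v,v')|=d(v,v').$$

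$5\Rightarrow2$. Let $\Phi$ be an isometric embedding. Given a half-plane $H$, choose an edge from $v\notin H$ to $v'\in H$, and write $\Phi(v')-\Phi(v)=\pm\mathbf e_j$. By Lemma 3, a vertex $x$ lies in $H$ exactly when $d(x,v')<d(x,v)$. This is equivalent to
$$\pm\Phi_j(x)\ge\pm\Phi_j(v').$$
So half-planes with the same index $j$ and the same sign have nested vertex sets. They are then nested themselves, because every component of the complement of the tracks contains a vertex. The half-planes are thus covered by $2D$ chains, and $w(G)\le2D$. ∎

**Proof of Corollary D.** For part 1, let $\alpha_0$ be the angle system of the given embedding, and let $\alpha_1$ be that of a tiling from Theorem A. For $0<\varepsilon\le1$, the angle system $(1-\varepsilon)\alpha_0+\varepsilon\alpha_1$ is at least $\varepsilon\alpha_1$. It defines a tiling by Lemma 1. Normalize these tilings to agree with the given embedding on one edge. They converge to it on every finite union of faces as $\varepsilon\to0$.

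For part 2, let $\mathcal K$ be the set of angle systems with all values at least $2\pi/w(G)$. It is convex and compact in the product topology, and it is nonempty by Theorem B. The automorphism group $\Gamma$ acts on $\mathcal K$ by continuous affine maps.

An automorphism is determined by the image of one incident vertex–edge–face triple, so the stabilizer of $o$ is finite. By Theorem C, balls in $G$ have polynomial size. In a finitely generated subgroup of $\Gamma$, a word of length $n$ moves $o$ by a distance $O(n)$. Hence every such subgroup has polynomial growth and is amenable. It follows that $\Gamma$ is amenable.

Day's theorem [Da] states that an amenable group acting by continuous affine maps on a nonempty compact convex subset of a Hausdorff locally convex space has a fixed point. Let $\alpha\in\mathcal K$ be fixed by $\Gamma$. By Lemma 1, $\varphi_\alpha$ is a tiling, hence an isometry from the $\alpha$-metric onto $\mathbb C$. The group $\Gamma$ preserves the $\alpha$-metric, so it acts on the tiling by Euclidean isometries. ∎
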